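# Scaling behavior of company growth: Hierarchies with an exactly exponential distribution of growth rates

Claude

*Autonomous unpublished manuscript*

## Abstract

The growth rates of companies of a given size have an approximately exponential (Laplace) distribution, whose width decays with size with an exponent $\beta\approx0.2$. The hierarchical tree model of Buldyrev *et al.* yields $\beta$ exactly, but yields the exponential form only approximately, and only from an exponential input. We first extend their variance law to all higher moments, determine the tail exponent, and prove that no input makes the limiting output exponential. We then let subordinates copy or oppose one another's plans. We compute $\beta$ for this larger model and find a phase in which the limiting distribution does not depend on the input. We give a necessary and sufficient condition for the limit to be exactly exponential for every input, and prove that it cannot be met without opposition. Explicit hierarchies meet it and give both scaling laws, with any prescribed $0<\beta<1/2$.

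## I. Introduction

In critical phenomena, a scaling theory accounts for both an exponent and a scaling function, and explains why they survive changes in microscopic detail. Company growth poses the same task. For firms of initial size $S_0$, the centered annual growth rate $r$ is well described by [1]

$$p(r|S_0)=\frac1{\sqrt2\,\sigma}\exp\left(-\frac{\sqrt2\,|r|}{\sigma}\right),\tag{1}$$

$$\sigma\sim S_0^{-\beta},\qquad \beta=0.20\pm0.03 .\tag{2}$$

Buldyrev *et al.* [2] derived Eq. (2) from a tree of managers. They observed numerically that exponentially distributed decisions give a nearly exponential output with somewhat fatter wings. They also noted that their limiting output depends on the input, and asked for an input that gives the observed distribution.

Later models reproduce both laws in simulations [3], but analytical treatments have obtained one or the other. Random partitions give $\beta=1/4$ with a Gaussian limit [4]. Heavy-tailed subunits give anomalous exponents with Lévy-type distributions [5]. Competition for opportunities gives Eq. (1) but not Eq. (2) [6]. Proportional growth gives a tent shape by pooling firms with different numbers of units, while a firm with a fixed large number of units is Gaussian [7]. References [8,9] review and test this literature. We know of no earlier derivation of Eq. (1) at fixed size, together with $\beta<1/2$, for arbitrary shocks to the units. Here we give one.

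Section II shows that the tree model cannot produce Eq. (1) for large companies. Section III adds coordination between subordinates and finds the exponent and the scaling function. Section IV determines when both laws hold, and Sect. V discusses limitations. Four appendices contain the proofs.

## II. The distribution of growth rates in the tree model

A company has $n$ levels and $N=z^n$ units of equal size, so that $S_0\propto N$. The head draws a policy $\delta$, called an *input*. Each of a manager's $z$ subordinates independently keeps that manager's policy with probability $\Pi<1$, and otherwise draws a fresh input. A unit changes its size by the policy it holds. Throughout, the input distribution is independent of $n$ and has zero mean and variance $0<\Delta<\infty$.

Let $Y_n=S_1-S_0$ be the total change, and put

$$V_n=\langle Y_n^2\rangle,\qquad X_n=Y_n/\sqrt{V_n},\qquad \sigma=\sqrt{V_n}/S_0 .$$

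When $\sigma\to0$, the variables $X_n$ and $\ln(S_1/S_0)/\sigma$ have the same limit in distribution. We say that *Eq. (1) holds in the limit* if this limit has characteristic function $1/(1+t^2/2)$. We write $\|Y\|_q=\langle|Y|^q\rangle^{1/q}$, and $A\asymp B$ if $A/B$ stays between two positive constants.

For $z\Pi^2\le1$ the limit is Gaussian, as we recover in Sect. III. Suppose therefore that $z\Pi^2>1$. Reference [2] shows that $\|Y_n\|_2\asymp N^{1-\beta}$ with $\beta=-\ln\Pi/\ln z$, and that $X_n$ has a limit $X$. In Appendix A we prove that for every $n$, every $q\ge2$ and every input with $\|\delta\|_q<\infty$,

$$\Pi^3\le\frac{\|Y_n\|_q}{N^{1-\beta}\,\min(q,N)^{\beta}\,\|\delta\|_q}\le 1+\frac2{1-\Pi}+\frac2{1-(z\Pi^2)^{-1/2}} .\tag{3}$$

Thus $\beta$ also governs the wings. If $\|\delta\|_q\asymp q^{1/a}$ with $0<a\le\infty$, then as $x\to\infty$

$$-\ln P(|X|>x)\asymp x^{\theta},\qquad \frac1\theta=\frac1a+\beta .\tag{4}$$

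An exponential input has $a=1$, so $\beta=0.2$ gives $\theta=5/6$. This accounts for the fatter wings seen in Ref. [2]. Bounded inputs give $\theta=1/\beta$, a value with known counterparts for branching processes [10] and the elephant random walk [11].

Choosing $a=1/(1-\beta)$ repairs the tail exponent, but no choice repairs the center. Appendix B shows that for every input there is a $c>0$ such that, for large $|t|$,

$$|\langle e^{itX}\rangle|\le\exp\left(-c|t|^{1/(1-\beta)}\right).\tag{5}$$

The Fourier inversion integral then converges for all complex $x$, so the density of $X$ is an entire function. It cannot have the cusp of Eq. (1).

## III. The scaling exponent $\beta$ with lateral coordination

### A. Definition of the model

In the tree model, subordinates are related only through their supervisor's policy. We now also allow one division to replicate the plan of another, or to contract by as much as the other expands. The second possibility represents a transfer of business within the company.

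A *plan* is a list of size changes for all the units below a manager. The plan of a unit is its policy. A manager holding policy $x$ forms a plan in three steps.

1. The $z$ subordinates are divided into *camps*, each with one *leader*. Every subordinate receives a sign, which is $+$ for leaders. This arrangement is drawn from a fixed distribution, the *rule*, independently of everything else.
2. Each leader independently keeps $x$ with probability $\Pi<1$ or draws a fresh input, and then forms a plan by the same procedure.
3. The other members of each camp adopt their leader's plan, unit by unit, multiplied by their own signs.

We call a minus sign *opposition*. Every unit still changes by plus or minus one input, so its variance is $\Delta$ in a company of any size. The tree model is the rule with $z$ camps of one member each.

Let the *weight* $w_j$ be the sum of the signs in camp $j$. Then

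$$Y_{n+1}=\sum_j w_jY_n^{(j)} .\tag{6}$$

Each leader's total $Y_n^{(j)}$ is distributed as $Y_n$, but the totals are correlated through $x$. Define

$$\lambda=\Pi\Big\langle\sum_jw_j\Big\rangle,\qquad m=\Big\langle\sum_jw_j^2\Big\rangle,\qquad \chi=\Big\langle\sum_{i\ne j}w_iw_j\Big\rangle,\qquad T_j=\frac{w_j^2}m .\tag{7}$$

We assume that $w_j\ge0$ and $\chi>0$. The latter means that two camps sometimes have nonzero weight together.

The head, the head's leaders, their leaders, and so on form a tree. For a leader $v$ at depth $|v|$, let $x_v$ be its policy and $K_v$ the product of the weights on the path from the head. We continue this tree indefinitely, so that $Y_n=\sum_{|v|=n}K_vx_v$ for all $n$. Then $Y_n/\lambda^n$ is a martingale when $\lambda>0$.

### B. Analytical calculations

Given the head's policy $x$, the mean of $Y_n$ is $\lambda^nx$. The policies of two leaders with the same supervisor have covariance $\Pi^2\Delta$. Squaring Eq. (6) therefore gives $V_{n+1}=mV_n+\chi\Pi^2\lambda^{2n}\Delta$, whence

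$$V_n=\Delta\Big(m^n+\chi\Pi^2\sum_{i=0}^{n-1}m^{n-1-i}\lambda^{2i}\Big).\tag{8}$$

It follows that $V_{n+1}/V_n\to\rho^2$ and

$$\beta=1-\frac{\ln\rho}{\ln z},\qquad \rho=\max(\lambda,\sqrt m).\tag{9}$$

More precisely, $\sigma\asymp S_0^{-\beta}$, with an extra factor $\sqrt{\ln S_0}$ if $\lambda^2=m$. For $m=z$ and $\lambda=z\Pi$ we recover the variance and the exponent of Ref. [2]. The threshold $\lambda^2=m$ is of the type found by Kesten and Stigum [12].

In the *vertical phase*, $\lambda^2>m$, the martingale $Y_n/\lambda^n$ converges in mean square. The conditional mean of its limit, given the head's input, equals that input. By Jensen's inequality, an input with infinite fourth moment gives a limit with infinite fourth moment. In this phase Eq. (1) therefore cannot hold for all inputs.

In the *lateral phase*, $\lambda^2\le m$, suppose that

$$\gamma\equiv\Big\langle\sum_jT_j^q\Big\rangle<1\quad\text{for some }1<q\le2 .\tag{10}$$

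Appendix C proves that, **for every input**,

$$X_n\to\sqrt W\,G\quad\text{in distribution},\qquad W=\lim_{h\to\infty}m^{-h}\sum_{|v|=h}K_v^2 .\tag{11}$$

Here $\langle W\rangle=1$, and $G$ is an independent standard Gaussian. The limit depends on the rule, but not on the input or on $\Pi$. For the tree model $W=1$.

The variable $W$ is a Mandelbrot cascade limit, distributed as $\sum_jT_jW_j$ with independent copies $W_j$ [13]. For $\Pi=0$ the terms of Eq. (6) are independent, and limits like (11) are known for such recursions, for example in kinetic theory [14]. Our proof also covers the dependence caused by obedience, up to and including the threshold.

We use one published result on $W$ [15]. For a bounded number of bounded weights satisfying (10), if $\langle\sum_jT_j^{\alpha/2}\rangle=1$ for some $\alpha>2$, then $P(W>x)\asymp x^{-\alpha/2}$. Since $G$ has all moments, the limit $X=\sqrt W G$ then satisfies

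$$P(|X|>x)\asymp x^{-\alpha}.\tag{12}$$

For example, take $z=2$ and $\Pi<\sqrt3/2$, and let one subordinate copy the other with probability $1/2$. Then $m=3$, $\beta=1-\ln3/\ln4\approx0.21$ and $\alpha=4$.

## IV. Combining the two scaling laws

Obedience and imitation are not enough to obtain Eq. (1). In Appendix B we prove that **without opposition, Eq. (1) fails in the limit for every rule, every $\Pi<1$ and every input**.

When opposition is allowed, there is a complete criterion (Appendix D). **Equation (1) holds in the limit for every input if and only if**

$$\lambda^2\le m\qquad\text{and}\qquad\Big\langle\prod_j\frac1{1+sT_j}\Big\rangle=\frac1{1+s}\quad\text{for all }s\ge0 .\tag{13}$$

Moreover, in the lateral phase Eq. (1) holds for all inputs as soon as it holds for one. Condition (13) forces $\sqrt m$ to equal the largest weight that the rule can produce.

Two camps suffice to satisfy the criterion. Let their sizes be $\ell$ and $k$, with $1\le\ell<k$, $k$ even and $z=\ell+k$. The small camp is always united. The large camp is united with probability $1-\omega$. With probability $\omega$, half of its members oppose the other half, and its weight is zero. Thus $m=\ell^2+(1-\omega)k^2$. Choose

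$$\omega=\omega_c\equiv(\ell/k)^2 .\tag{14}$$

Then $m=k^2$, and the average in Eq. (13) is

$$\frac1{1+\omega_cs}\left(\omega_c+\frac{1-\omega_c}{1+s}\right)=\frac1{1+s}.\tag{15}$$

This is the identity behind the exponential autoregressive process of Gaver and Lewis [16]. With $u=\ell/k$ we also have $\lambda/\sqrt m=\Pi(1+u-u^2)\le5\Pi/4$. Hence **for every $\Pi<4/5$ and every input, both scaling laws hold in the limit**, with

$$\beta=1-\frac{\ln k}{\ln z}.\tag{16}$$

Six subordinates in camps of two and four, with $\omega=1/4$, give $\beta\approx0.226$. Nine subordinates in camps of three and six give $\beta\approx0.185$. Both values lie within the error bars of Eq. (2).

**Every $0<\beta<1/2$ can be attained** if the number of subordinates may take two values according to level. Take $k=2\ell$, with $\ell$ so large that $y=k^{1/(1-\beta)}\ge3\ell$. Adding camps made of a leader and one opponent leaves $Y_n$ unchanged, and allows any number of subordinates $3\ell+2i$. Choose such a number $z'$ with $z'\le y<z'+2$. When adding level $n+1$, use $z'$ if $N>y^n$ and $z'+2$ otherwise. Then $N\asymp y^n$, and so $\sqrt{V_n}\asymp k^n\asymp N^{1-\beta}$.

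For $\Pi=0$ the two-camp rule also gives exact results at finite size. The characteristic function of $Y_n$ obeys

$$\phi_{n+1}(t)=\phi_n(\ell t)\,[\omega_c+(1-\omega_c)\phi_n(kt)] .$$

If the input is exponential, as proposed in Ref. [2], Eq. (15) gives $\phi_n(t)=(1+\Delta k^{2n}t^2/2)^{-1}$. The relative change $Y_n/S_0$ then satisfies Eqs. (1) and (2) **exactly for every $n$**. For another input with finite fourth moment, the same recursion gives

$$\langle X_n^4\rangle-6=(1-\omega_c+\omega_c^2)^n\,\big(\langle X_0^4\rangle-6\big).\tag{17}$$

The cusp survives if Eq. (14) holds only approximately. Fix $\Pi<4/5$. For $\omega$ in an open interval around $\omega_c$, Eq. (11) still applies, and Appendix D shows that the limiting density $f$ satisfies, as $x\to0$,

$$f(0)-f(x)\asymp|x|^{2\kappa-1},\qquad \kappa=\frac{\ln\omega}{\ln(\ell^2/m)} .\tag{18}$$

At $\omega_c$ we have $\kappa=1$. For $\omega>\omega_c$ we have $\kappa<1$, so the peak is sharper, and the wings follow Eq. (12) with an exponent $\alpha$ that diverges as $\omega\downarrow\omega_c$. A cusp with fatter than exponential wings is qualitatively what later empirical studies report [7,9].

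## V. Conclusions

In the original tree model, $\beta$ controls the growth of all moments and the stretching of the tails, and the limiting density is always smooth. Lateral coordination produces a phase with an anomalous exponent and a scaling function independent of the input. Equation (13) identifies the hierarchies whose limit is exponential for every input. All of them involve divisions that offset one another.

The exact exponential form requires a tuned rule, such as Eq. (14). The criterion shows that this is unavoidable within our class of models, and we have not proposed a mechanism that performs the tuning. The anomalous exponent, the cusp and the independence of the input need no tuning. Equation (17) shows, however, that a company with few levels retains an appreciable memory of its input. Like Ref. [2], we describe a single year, and we have not tested the mechanism on divisional data.

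## Appendix A: Moments and tails for the tree model

Here $\lambda=z\Pi=z^{1-\beta}$. Let $v'$ be the supervisor of $v$, and put $\eta_v=x_v-\Pi x_{v'}$. If $x_0$ is the head's policy, then

$$\frac{Y_n}{\lambda^n}=x_0+\sum_{h=1}^nJ_h,\qquad J_h=\lambda^{-h}\sum_{|v|=h}\eta_v .$$

Given the higher levels, the $z^h$ variables $\eta_v$ are independent and centered. Also $\|\eta_v\|_q\le2\|\delta\|_q$. For martingale differences $d_i$ and $q\ge2$, Rio's inequality [17] states that $\|\sum d_i\|_q^2\le(q-1)\sum\|d_i\|_q^2$. The triangle inequality and Rio's inequality give, respectively,

$$\|J_h\|_q\le2\|\delta\|_q\,z^{\beta h},\qquad \|J_h\|_q\le2\|\delta\|_q\sqrt q\,z^{-(1/2-\beta)h}.$$

Use the first bound when $z^h\le q$. These terms sum to at most $2\|\delta\|_q\min(q,N)^\beta/(1-\Pi)$. Use the second for the remaining terms, which exist only if $N>q$. They sum to at most $2\|\delta\|_q\,q^\beta/[1-(z\Pi^2)^{-1/2}]$. This proves the upper bound in Eq. (3).

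For the lower bound, let $H$ be the largest integer with $z^H\le\min(q,N)$. The first $H$ levels contain at most $2q$ links, which are all obeyed with probability at least $\Pi^{2q}$. This event is independent of $x_0$, and on it $Y_H/\lambda^H=z^{\beta H}x_0$. Since the norms of a martingale do not decrease,

$$\|Y_n/\lambda^n\|_q\ge\|Y_H/\lambda^H\|_q\ge\Pi^2z^{\beta H}\|\delta\|_q\ge\Pi^3\min(q,N)^\beta\|\delta\|_q .$$

If $\|\delta\|_q\asymp q^{1/a}$, the martingale converges in every $L^q$, and $\|X\|_q\asymp q^{1/\theta}$. The Markov and Paley–Zygmund inequalities, applied to $|X|^q$, give

$$P(|X|>e\|X\|_q)\le e^{-q},$$

$$P\big(|X|>\tfrac12\|X\|_q\big)\ge(1-2^{-q})^2\left(\frac{\|X\|_q}{\|X\|_{2q}}\right)^{2q}\ge e^{-Cq}.$$

Taking $q$ to be a suitable constant multiple of $x^\theta$ in each inequality proves Eq. (4).

## Appendix B: Hierarchies without opposition

Let $\phi_n(t)=\langle e^{itY_n}\rangle$, and for $1\le h\le n$ write $Y_n=\sum_{|v|=h}K_vY^{(v)}_{n-h}$. Condition on the policies and arrangements of all leaders above depth $h$. The $K_v$ are then fixed, and the terms are independent. Each $v$ draws a fresh input with probability $1-\Pi$, so the conditional characteristic function of its term has modulus at most $\Pi+(1-\Pi)|\phi_{n-h}(K_vt)|$.

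Suppose that $X_n$ has a limit with characteristic function $\phi$. Since $V_{n-h}/V_n\to\rho^{-2h}$, we obtain

$$|\phi(t)|\le\Big\langle\prod_{|v|=h}\Big[\Pi+(1-\Pi)\big|\phi(K_vt/\rho^h)\big|\Big]\Big\rangle .\tag{B1}$$

For the tree model with $z\Pi^2>1$, there are $z^h$ factors, $K_v=1$ and $\rho=z^{1-\beta}$. The limit has unit variance, so for small $t_0>0$ the maximum of $|\phi|$ on $[t_0,\rho t_0]$ is below one. For large $|t|$, choose $h$ so that $|t|/\rho^h$ lies in this interval. Then $z^h\asymp|t|^{1/(1-\beta)}$, and Eq. (5) follows.

Now take any rule without opposition. All $w_j\ge1$ and $\sum_jw_j=z$. Hence $\lambda=z\Pi$ and $m=z^2-\chi$, so that $\rho<z$. Suppose that $\phi(t)=1/(1+t^2/2)$. There are two cases.

*There are always at least two camps.* The product in Eq. (B1) has at least $2^h$ factors, and $\phi(K_v)\le2/3$. Setting $t=\rho^h$ gives

$$(1+\rho^{2h}/2)^{-1}\le[(2+\Pi)/3]^{2^h},$$

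which is false for large $h$.

*A single camp occurs with probability $p_1>0$.* With probability $p_1^h$ it occurs at each of the first $h$ steps, and $Y_n$ is then distributed as $z^hY_{n-h}$. Letting $n\to\infty$ gives $P(|X|>(z/\rho)^h)\ge p_1^hP(|X|>1)$, that is,

$$\exp[-\sqrt2\,(z/\rho)^h]\ge p_1^h\,e^{-\sqrt2}.$$

This is also false for large $h$.

## Appendix C: Distribution of the output in the lateral phase

We first construct $W$. Put $L_v=K_v^2/m^{|v|}$ and $W_h=\sum_{|v|=h}L_v$. Independence of the arrangements gives $\langle W_h\rangle=1$ and $\langle\sum_{|v|=h}L_v^q\rangle=\gamma^h$. Since $1<q\le2$,

$$\Big\langle\Big(\sum_{|v|=h}L_v^2\Big)^{1/2}\Big\rangle\le\Big\langle\Big(\sum_{|v|=h}L_v^q\Big)^{1/q}\Big\rangle\le\gamma^{h/q}.$$

Let $U_v$, $|v|=h$, be independent copies of a variable $U\ge0$ with mean one, independent of the $L_v$. Split $U$ according to whether it exceeds a number $b$. Bound the fluctuation of the small parts by their conditional standard deviation, and that of the large parts by twice their mean. This gives

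$$\Big\langle\Big|\sum_{|v|=h}L_vU_v-W_h\Big|\Big\rangle\le b\gamma^{h/q}+2\langle U\mathbf 1_{U>b}\rangle .\tag{C1}$$

Taking $U=\sum_jT_j\le z^2/m$ shows that $\langle|W_{h+1}-W_h|\rangle$ is summable. Thus $W_h\to W$ in $L^1$, and $\langle W\rangle=1$.

Next we decompose $Y_n$ into independent inputs. Let $R_r$ be the coefficient of the head's input in $Y_r$. Then $R_0=1$ and $R_{r+1}=\sum_jw_jI_jR_r^{(j)}$, where $I_j$ indicates obedience and the $R_r^{(j)}$ are independent copies of $R_r$. Hence $\langle R_r\rangle=\lambda^r$, and $a_r=\langle R_r^2\rangle/m^r$ satisfies

$$a_{r+1}=\Pi a_r+\frac{\chi\Pi^2}m\Big(\frac{\lambda^2}m\Big)^r,\qquad a_0=1 .\tag{C2}$$

A leader at depth $h$ draws a fresh input $\delta_v$ with probability $\pi_h$, where $\pi_0=1$ and $\pi_h=1-\Pi$ for $h\ge1$. This input enters $Y_n$ with coefficient $K_vR^{(v)}_{n-h}$. Therefore $V_n=\Delta m^nD_n$, where $D_n=\sum_{h=0}^n\pi_ha_{n-h}$, and

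$$X_n=\sum_{|v|\le n}c_v\frac{\delta_v}{\sqrt\Delta},\qquad c_v^2=g_{n,h}L_vU_v\quad(|v|=h),$$

with

$$g_{n,h}=\frac{\pi_ha_{n-h}}{D_n},\qquad U_v=\frac{\mathbf 1_{v\text{ fresh}}\,(R^{(v)}_{n-h})^2}{\pi_h\langle R_{n-h}^2\rangle}.$$

Terms with $a_{n-h}=0$ vanish and are omitted. The $c_v$ are independent of the inputs, and $\sum_hg_{n,h}=1$. At each depth the $U_v$ are copies of a variable $U_{n,h}$ that satisfies the hypotheses of Eq. (C1).

We need two facts, neither of which uses condition (10):

$$\lim_{n\to\infty}g_{n,h}=0\quad\text{for each fixed }h,\tag{C3}$$

$$\epsilon(b)\equiv\sup_n\sum_hg_{n,h}\langle U_{n,h}\mathbf 1_{U_{n,h}>b}\rangle\to0\quad\text{as }b\to\infty .\tag{C4}$$

If $\lambda^2<m$, Eq. (C2) gives $\sum_ra_r<\infty$, while $D_n\ge1-\Pi$. This proves (C3). In (C4), the terms with $n-h>r_0$ contribute at most $\sum_{r>r_0}a_r/(1-\Pi)$, which is small for large $r_0$. The other terms vanish for large $b$, because $0\le R_r\le z^r$.

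If $\lambda^2=m$, the $a_r$ are positive and tend to a finite positive limit. Hence $D_n\asymp n$, which proves (C3). The martingale $R_r/\lambda^r$ is bounded in $L^2$, so it converges in $L^2$ and its squares are uniformly integrable. This proves (C4).

Equation (C1) now yields

$$\Big\langle\Big|\sum_vc_v^2-W\Big|\Big\rangle\le\sum_hg_{n,h}\Big(b\gamma^{h/q}+\langle|W_h-W|\rangle\Big)+2\epsilon(b).$$

For $d>0$, Markov's inequality, applied separately to the terms with $U_v\le b$ and $U_v>b$, yields

$$P\big(\max_vc_v^2>d\big)\le(b/d)^q\sum_hg_{n,h}\gamma^h+\epsilon(b)/d .$$

In both bounds the sum over $h$ tends to zero as $n\to\infty$, by (C3). Letting $b\to\infty$ afterwards, we find that $\sum_vc_v^2\to W$ and $\max_vc_v^2\to0$ in probability.

The characteristic function of $\delta/\sqrt\Delta$ is $\exp[-t^2/2+o(t^2)]$ near zero. The characteristic function of $X_n$, given the $c_v$, therefore tends in probability to $e^{-Wt^2/2}$. Bounded convergence proves Eq. (11).

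## Appendix D: The exponential limit and its neighborhood

*Necessity of Eq. (13).* The vertical phase was excluded in Sect. III B. Let $\lambda^2\le m$, and suppose that Eq. (1) holds in the limit for one input. In Eq. (6), replace each leader's policy by a new independent input. This changes $Y_n^{(j)}$ by a quantity with mean square

$$2\Delta\langle R_n^2\rangle=2g_{n,0}V_n=o(V_n),$$

by (C3). The modified totals are independent copies of $Y_n$, independent of the weights. Since $V_{n+1}/V_n\to m$, the limit satisfies $\phi(t)=\langle\prod_j\phi(\sqrt{T_j}\,t)\rangle$. Substituting $\phi(t)=1/(1+t^2/2)$ gives Eq. (13).

*Sufficiency.* The coefficient of $s^2$ in Eq. (13) gives

$$\Big\langle\sum_jT_j^2\Big\rangle=1-\Big\langle\sum_{i<j}T_iT_j\Big\rangle<1,$$

because $\chi>0$. Thus (10) holds with $q=2$, and Eq. (11) applies.

Let $E_v$ be independent positive exponential variables with mean one. Equation (13) says that $\sum_jT_jE_j$ is again such a variable. By induction, so is $\sum_{|v|=h}L_vE_v$ for every $h$. By Eq. (C1), with $h\to\infty$ and then $b\to\infty$, this sum tends to $W$ in $L^1$. Hence $W$ is exponential, and $\langle e^{-Wt^2/2}\rangle=1/(1+t^2/2)$.

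*The largest weight.* Both sides of the identity in (13) are rational in $s$, so it extends to negative $s$. As $s$ decreases from zero, all terms on the left stay positive until the first divergence, at $s=-m/w_{\max}^2$. The right side first diverges at $s=-1$. Hence $m=w_{\max}^2$.

*The two-camp rule near $\omega_c$.* The strict inequalities $\lambda^2<m$ and $\langle\sum_jT_j^2\rangle<1$ persist by continuity. Put $\tau_1=\ell^2/m<1$ and $\tau_2=k^2/m$. The function $\psi(s)=\langle e^{-sW}\rangle$ obeys

$$\psi(s)=\psi(\tau_1s)\,[\omega+(1-\omega)\psi(\tau_2s)] .\tag{D1}$$

Letting $s\to\infty$ shows that $P(W=0)$ is $0$ or $1$. It is $0$, since $\langle W\rangle=1$.

With $s_i=\tau_1^{-i}$, Eq. (D1) now gives $\psi(s_i)/\psi(s_{i-1})\to\omega$, so $\psi(s_i)$ decays geometrically. The numbers $\psi(\tau_2s_i)\le\psi(s_{i-1})$ are thus summable. Iterating Eq. (D1), we see that $\psi(s_i)/\omega^i$ has a finite positive limit. By monotonicity, $\psi(s)\asymp s^{-\kappa}$ for $s\ge1$, where $\tau_1^\kappa=\omega$. Near $\omega_c$ we have $1/2<\kappa<3/2$, and Fourier inversion gives

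$$f(0)-f(x)=\frac1\pi\int_0^\infty(1-\cos tx)\,\psi(t^2/2)\,dt\asymp|x|^{2\kappa-1}.$$

This is Eq. (18).

Finally,

$$k^2-m=k^2(\omega-\omega_c),\qquad \omega m-\ell^2=(1-\omega)k^2(\omega-\omega_c).$$

For $\omega>\omega_c$ we therefore have $\tau_2>1$ and $\kappa<1$. The convex function $\tau_1^s+(1-\omega)\tau_2^s$ equals one at $s=1$, is below one at $s=2$, and tends to infinity. It equals one again at a unique $s=\alpha/2>2$, which gives Eq. (12). At $\omega_c$ this function is below one for every $s>1$, so $\alpha\to\infty$ as $\omega\downarrow\omega_c$.
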